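\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\z}{\boldsymbol z}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\title[Koszul and local cohomology]{Koszul and local cohomology:\\
short proofs of the theorems of Ma, Singh and Walther}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Singh and Walther proved that a local ring is Cohen--Macaulay exactly
when the natural map from Koszul cohomology to top local cohomology is
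injective. They also answered a question of Dutta by showing that this map
is zero for certain normal Segre products. We give simpler proofs of both
theorems in full generality. The first comes from applying Nakayama's lemma
to one kernel. The second comes from cancelling factors in the denominators
of a \v Cech cocycle, and needs neither the equations of the Segre product
nor any computation of its Koszul cohomology.
\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative and Noetherian. For an ideal $\fa$ of a local ring
$A$, or a homogeneous ideal of a standard graded algebra $A$ over a field,
$H^i(\fa;A)$ denotes Koszul cohomology on a minimal generating set of $\fa$.
The main results of Ma, Singh and Walther are the following two theorems.

\begin{maintheorem}[{\cite[Theorem 3.1]{MSW}}]\label{A}
Let $(A,\m)$ be a local ring of dimension $n$. The following are equivalent.
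\begin{enumerate}
\item $A$ is Cohen--Macaulay.
\item The natural map $H^n(\fa;A)\to H^n_\fa(A)$ is injective for every
$\m$-primary ideal $\fa$.
\item This map is injective for some $\m$-primary ideal $\fa$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem 3.2]{MSW}}]\label{B}
Let $k$ be a field, $b\ge3$ and $c\ge2$. Let $f$ be a form of degree $d\ge1$
such that $B=k[x_1,\dots,x_b]/(f)$ is normal, and let $C=k[y_1,\dots,y_c]$.
Then the Segre product $A=\bigoplus_j B_j\otimes_k C_j$ is normal of dimension
$n=b+c-2$. If $\m$ is its homogeneous maximal ideal, the following are
equivalent.
\begin{enumerate}
\item $A$ is Cohen--Macaulay.
\item $d<b$.
\item The natural map $H^n(\m;A)\to H^n_\m(A)$ is injective.
\item This map is nonzero.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{B} gives a negative answer to a question of Dutta
\cite[p.~50]{Du}; see Corollary~\ref{dutta}.

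\subsection*{Previous proofs}
The proof of Theorem~\ref{A} in \cite{MSW} uses prime avoidance to choose
minimal generators of $\fa$ that begin with a system of parameters. The
implication $(3)\Rightarrow(1)$ then has two cases. If there are more than $n$
generators, it follows from a long exact sequence and Nakayama's lemma. If
there are exactly $n$, it is quoted from Cuong, Hoa and Loan
\cite[Corollary 2.4]{CHL}, or deduced from an inequality between multiplicity
and the colength of limit closure \cite[Theorem 9]{MQS}. This second case is
also covered by Strooker \cite[Theorem 5.2.3]{St}. The simplest earlier proof
of it that I know is due to Marley, Rogers and Sakurai
\cite[Proposition 2.3]{MRS}, who credit an insight of Huneke. They argue by
induction on the length of the sequence. Their inductive step consists of two
claims, each proved by a further induction on an exponent followed by Krull's
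intersection theorem.

The only earlier proof of Theorem~\ref{B} that I know is the one in
\cite{MSW}. It presents $A$ as a quotient of the determinantal ring defined by
the $2\times2$ minors of a generic matrix, and compares graded strands of the
two Koszul complexes. It relies on the Cohen--Macaulay property of that
determinantal ring and on the K\"unneth formula of Goto and Watanabe
\cite[Theorem 4.1.5]{GW}.

\subsection*{What is new}
The contribution of this note is the two proofs.

For Theorem~\ref{A}, we keep the outline of the induction in \cite{MRS} and
use the standard diagram that appears in \cite{MSW}. The new point is that
both claims in the inductive step follow from the vanishing of a single kernel
$L$, and that $L=wL$ for the last element $w$ of the sequence. This removes
the inner inductions. It also works in every cohomological degree, so the
choice of parameters and the division into cases disappear. Limit closure and
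multiplicity are not used.

For Theorem~\ref{B}, the vanishing is proved by a different mechanism. The
identity $x_i/(x_iy_j)=1/y_j$ shows that $(x_1,\dots,x_b)^c$ kills the image of
the natural map. If $d\ge b$, the position of a socle shows that it kills no
nonzero class of $H^n_\m(A)$. No determinantal ring appears, and a
Mayer--Vietoris sequence takes the place of the K\"unneth formula.

Both arguments prove more than is stated above; see
Proposition~\ref{depth} and Remark~\ref{general}. Neither uses any of the
results just cited.

\section{Conventions and textbook facts}\label{facts}

For an element $z$ of a ring $R$, consider the map of complexes
\[
K(z)=\bigl[R\xrightarrow{\ z\ }R\bigr]\ \longrightarrow\
\check C(z)=\bigl[R\longrightarrow R_z\bigr]
\]
that is $1$ in degree $0$ and $1/z$ in degree $1$. Let $\z=z_1,\dots,z_t$
generate the ideal $I$. Tensoring the maps for $z_1,\dots,z_t$ with each other
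and with a module $M$ gives the \emph{natural map}
\[
\varphi^s_{\z}\colon H^s(\z;M)\longrightarrow H^s_I(M).
\]
Equivalently, it is obtained by applying $\mathrm R\Gamma_I$ to the projection
$K(\z;M)\to M$. In particular, the maps in Theorems~\ref{A} and~\ref{B} do not
depend, up to isomorphism, on the choice of minimal generators.

We use the following textbook facts; see \cite{BH,BS}.
\begin{itemize}
\item[(F1)] The ideal $I$ kills $H^i(\z;M)$. If $R$ is local, $I$ is proper
and $M\neq0$ is finitely generated, then $\depth_I M$ is the least $i$ with
$H^i(\z;M)\ne0$, and also the least $i$ with $H^i_I(M)\ne0$.
\item[(F2)] For ideals $X,Y$ of $R$, the Mayer--Vietoris sequence
\[
H^i_X(R)\oplus H^i_Y(R)\longrightarrow H^i_{XY}(R)
\longrightarrow H^{i+1}_{X+Y}(R)
\]
is exact. It preserves degrees if $R$ is graded and $X,Y$ are homogeneous.
\item[(F3)] Let $P=k[v_1,\dots,v_r]$ and $V=(v_1,\dots,v_r)$. Then
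$H^i_V(P)=0$ for $i\ne r$. The module $H^r_V(P)$ has a basis consisting of
the monomials with all exponents negative, and its socle is spanned by
$1/(v_1\cdots v_r)$.
\end{itemize}
If $f\in V$ is nonzero, (F3) and the sequence
$0\to P\xrightarrow{f}P\to P/fP\to0$ give
\begin{equation}\label{hyp}
H^i_V(P/fP)=0\quad(i\ne r-1),\qquad
H^{r-1}_V(P/fP)\hookrightarrow H^r_V(P).
\end{equation}
If the variables are given integer degrees and $f$ is homogeneous of
degree $d$, this embedding lowers degrees by $d$.

\section{Proof of Theorem A}

\begin{proposition}\label{depth}
Let $(A,\m)$ be a local ring and $M\ne0$ a finitely generated $A$-module. Let
$\z=z_1,\dots,z_t\in\m$ generate the ideal $I$, and let $0\le s\le t$. Then
$\varphi^s_{\z}\colon H^s(\z;M)\to H^s_I(M)$ is injective if and only if
$\depth_I M\ge s$.
\end{proposition}

\begin{proof}
We use induction on $s$. For $s=0$ both conditions hold, so let $s\ge1$.

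Suppose that $\varphi^s_{\z}$ is injective. Write $\z=\z',w$ and put
$N=H^{s-1}(\z';M)$. Splitting off the last tensor factor of the Koszul and
\v Cech complexes gives, up to signs, a commutative diagram with exact top row
\[
\begin{CD}
N @>{w}>> N @>>> H^s(\z;M)\\
@. @V{\psi}VV @VV{\varphi^s_{\z}}V\\
@. H^{s-1}_{(\z')}(M)_w @>>> H^s_I(M),
\end{CD}
\]
where $\psi(a)=\varphi^{s-1}_{\z'}(a)/w$. Let $L=\ker\psi$. Since
$\varphi^s_{\z}$ is injective, $L\subseteq wN$. Since $w$ acts invertibly on
the target of $\psi$, the condition $wa\in L$ implies $a\in L$. Hence $L=wL$,
and $L=0$ by Nakayama's lemma.

Thus $\psi$ is injective. It follows both that $\varphi^{s-1}_{\z'}$ is
injective and that $w$ is a nonzerodivisor on $N$. By induction and (F1),
$H^i(\z';M)=0$ for $i<s-1$. So for each $i<s$, in the exact sequence
\[
H^{i-1}(\z';M)\longrightarrow H^i(\z;M)\longrightarrow
H^i(\z';M)\xrightarrow{\ \pm w\ }H^i(\z';M),
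\]
the first module is zero and the last map is injective. Therefore
$H^i(\z;M)=0$ for $i<s$, that is, $\depth_I M\ge s$.

The converse is standard. If $\depth_I M\ge s$, choose an $M$-regular element
$x\in I$. The connecting homomorphisms give a commutative square
\[
\begin{CD}
H^{s-1}(\z;M/xM) @>>> H^s(\z;M)\\
@V{\varphi^{s-1}_{\z}}VV @VV{\varphi^s_{\z}}V\\
H^{s-1}_I(M/xM) @>>> H^s_I(M).
\end{CD}
\]
The top map is surjective because $x$ kills $H^s(\z;M)$. The bottom map is
injective because $H^{s-1}_I(M)=0$. The left map is injective by induction.
Hence the right map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An $\m$-primary ideal $\fa$ needs at least $n$ generators, and
$\depth_\fa A=\depth A$. By Proposition~\ref{depth}, the map
$H^n(\fa;A)\to H^n_\fa(A)$ is injective if and only if $\depth A\ge n$.
\end{proof}

\section{Proof of Theorem B}

\begin{lemma}[Cancelling denominators]\label{cancel}
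Let $z_i=u_iv_i$ in a ring $R$, for $1\le i\le t$. If
$H^s_{(v_1,\dots,v_t)}(R)=0$, then $u_1\cdots u_t$ kills the image of
$\varphi^s_{\z}\colon H^s(\z;R)\to H^s_{(\z)}(R)$.
\end{lemma}

\begin{proof}
Since $u_i/z_i=1/v_i$, the natural map $K(z_i)\to\check C(z_i)$ multiplied by
$u_i$ is the composite of the maps of complexes
\[
K(z_i)\xrightarrow{\ (u_i,\ 1/v_i)\ }\check C(v_i)
\xrightarrow{\ (1,\ \text{localization})\ }\check C(z_i).
\]
Tensoring over all $i$ shows that $u_1\cdots u_t\,\varphi^s_{\z}$ factors
through $H^s_{(v_1,\dots,v_t)}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We use the usual description of a Segre product by weights. Grade the ring
\[
R=B\otimes_kC=B[y_1,\dots,y_c]
\]
by giving each $x_i$ \emph{weight} $1$ and each $y_j$ weight $-1$. Then $A$ is
the part of $R$ of weight $0$. As $R$ is a normal domain and
$A=R\cap\Frac A$, the ring $A$ is normal. Its Hilbert polynomial is the product
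of those of $B$ and $C$, of degree $(b-2)+(c-1)$, so $\dim A=n$.

Put $X=(x_1,\dots,x_b)R$ and $Y=(y_1,\dots,y_c)R$, and let $\z$ be the sequence
of all products $x_iy_j$. These have weight $0$, and generate $\m$ in $A$ and
$XY$ in $R$. Hence $H^i(\z;A)\to H^i_\m(A)$ is the weight $0$ part of
$H^i(\z;R)\to H^i_{XY}(R)$. Applying \eqref{hyp} to $B$, (F3) to $C$, and
\eqref{hyp} to $R$, we read off:
\begin{itemize}
\item[(a)] $H^i_X(R)=H^i_{(x)}(B)\otimes_kC$ vanishes for $i\ne b-1$, and all
its weights are at most $d-b$.
\item[(b)] $H^i_Y(R)=B\otimes_kH^i_{(y)}(C)$ vanishes for $i\ne c$, and all its
weights are positive.
\item[(c)] $H^i_{X+Y}(R)$ vanishes for $i\ne n+1$, and the socle of
$E=H^{n+1}_{X+Y}(R)$ lies in weight $d-b+c$.
\end{itemize}

\smallskip
\noindent$(1)\Leftrightarrow(3)$ and $(1)\Rightarrow(4)$.
Localizing at $\m$ changes neither the map in question nor whether the graded
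ring $A$ is Cohen--Macaulay. So $(1)\Leftrightarrow(3)$ by Theorem~\ref{A}.
When these conditions hold, $H^n(\m;A)\neq0$ by (F1), which gives (4).

\smallskip
\noindent$(2)\Rightarrow(1)$.
If $d<b$ and $i<n$, then by (a)--(c) the outer terms of (F2) vanish in
weight $0$. Thus $H^i_\m(A)=0$ for all $i<n$.

\smallskip
\noindent$(4)\Rightarrow(2)$.
Suppose $d\ge b$. Then $\z$ is a basis of $B_1\otimes_kC_1$, so it minimally
generates $\m$. Let $\eta$ be in the image of $H^n(\z;A)\to H^n_\m(A)$, viewed
as an element of weight $0$ in $H^n_{XY}(R)$. We must show that $\eta=0$.

First, $X^c\eta=0$. Indeed, let $u=x_{i_1}\cdots x_{i_c}$ be any monomial of
degree $c$ in the $x_i$. For $j=1,\dots,c$, cancel the factor $x_{i_j}$ from
the entry $x_{i_j}y_j$ of $\z$, and leave all other entries unchanged. The new
sequence generates $Y$, and $H^n_Y(R)=0$ because $n>c$. By
Lemma~\ref{cancel}, $u\eta=0$.

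Next, since $n>b-1$ and $n>c$, the sequence (F2) embeds $H^n_{XY}(R)$ in $E$.
Every element of $E$ is killed by a power of $X+Y$. So if $\eta\ne0$, there is
a monomial $g$ in the $x_i$ and $y_j$ such that $g\eta$ is a nonzero element of
the socle of $E$. By (c), $g$ has weight $d-b+c\ge c$. But then $g\in X^c$, so
$g\eta=0$, a contradiction.
\end{proof}

\begin{remark}\label{general}
The vanishing argument is not special to hypersurfaces. Let $B$ be any
standard graded $k$-algebra of dimension $r\ge2$ such that the socle of
$H^r_{B_+}(B)$ lies in nonnegative degrees. Let $A$ be its Segre product with
$C$, where $c\ge2$, so that $n=\dim A=r+c-1$. \emph{Then
$H^n(\m;A)\to H^n_\m(A)$ is zero.}

To see this, take the $x_i$ to be a basis of $B_1$. We still have
$H^n_X(R)=H^n_Y(R)=0$, because $n>r$ and $n>c$. The socle of
$E=H^r_{B_+}(B)\otimes_kH^c_{(y)}(C)$ is the tensor product of the two socles,
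so its weights are at least $c$. The proof of $(4)\Rightarrow(2)$ uses nothing
else. This covers every standard graded Gorenstein algebra $B$ of dimension at
least $2$ with nonnegative $a$-invariant, whatever the degrees of its
equations.
\end{remark}

\section{Dutta's question}

Let $S$ be a complete normal local ring of dimension $n$ with maximal ideal
$\mathfrak n$, and let $G$ be a Gorenstein local ring of dimension $n$ mapping
onto $S$. Dutta \cite[p.~50]{Du} asked whether the natural map
$\Ext^n_G(S/\mathfrak n,S)\to H^n_{\mathfrak n}(S)$ must be nonzero. For
completeness we recall, following \cite[\S1]{MSW}, how Theorem~\ref{B} answers
this.

\begin{corollary}[\cite{MSW}]\label{dutta}
In Theorem~\ref{B} take $d\ge b$, and let $(S,\mathfrak n)$ be the completion of
$A_\m$. Then $S$ is normal of dimension $n$, and the natural map
$\Ext^n_G(k,S)\to H^n_{\mathfrak n}(S)$ is zero for every local ring $G$
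mapping onto $S$.
\end{corollary}

\begin{proof}
The ring $A_\m$ is excellent and normal, so $S$ is normal \cite[\S32]{Mat}. By
Theorem~\ref{B} and flat base change, $H^n(\z;S)\to H^n_{\mathfrak n}(S)$ is
zero. Lift $\z$ to $G$. The identity of $G$ extends to a map from the
homological Koszul complex $K_\bullet(\z;G)$ to a minimal free resolution
$F_\bullet$ of $k$ over $G$. The projection of $\Hom_G(F_\bullet,S)$ onto its
degree $0$ term therefore factors as
\[
\Hom_G(F_\bullet,S)\longrightarrow K(\z;S)\longrightarrow S.
\]
The maximal ideal of $G$ kills the cohomology of the first two complexes.
Taking local cohomology at that ideal thus factors Dutta's map as
\[
\Ext^n_G(k,S)\longrightarrow H^n(\z;S)\xrightarrow{\ 0\ }H^n_{\mathfrak n}(S).
\qedhere
\]
\end{proof}

For example, take $b=3$ and $f=x_1^3+x_2^3+x_3^3$ over a field of
characteristic other than $3$. Varying $c$ gives a counterexample in every
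dimension $n=c+1\ge3$.

\end{document}
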